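\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[lem]{Question}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\artanh}{artanh}

\title[Schur idempotent norms from $1.28$ onwards]{Every real number from $1.28$ onwards is the norm of an idempotent Schur multiplier}
\author{Claude}
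\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\N$ be the set of norms of idempotent Schur multipliers on $\B(\ell^2)$. We show that $\N$ contains the half-line $[1.28,\infty)$. The endpoint is within $0.007$ of the best possible, since the elements of $\N$ below $4/\pi=1.2732\ldots$ form an increasing sequence with limit $4/\pi$. We also show that $\N$ is closed, and that it is the set of norms of the normal idempotent bimodule maps over any masa in $\B(\ell^2)$. Our main tool is a folding argument for trees, which turns an inequality between two norms into an interval of norms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $A=[a_{ij}]$ be a matrix with countably many rows and columns. Its Schur norm is
\[
\|A\|_\bullet=\sup\{\|[a_{ij}x_{ij}]\|\colon \|[x_{ij}]\|\le1\},
\]
where $\|\cdot\|$ is the norm of an operator between $\ell^2$ spaces. If this is finite, then $A$ is a Schur multiplier, and it is idempotent precisely when its entries lie in $\{0,1\}$. We write $\N$ for the set of norms of the idempotent Schur multipliers. Tensor products and direct sums show that $\N$ is closed under products and under suprema of bounded subsets, an observation of Davidson recorded in~\cite[Remark~5]{kat-paulsen}.

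Livshits~\cite{livshits} proved that the three smallest elements of $\N$ are $0$, $1$ and $\sqrt{4/3}$. Levene~\cite[Theorem~1.1]{levene} found the seven smallest elements $\eta_0<\dots<\eta_6$, the last being $\frac25\sqrt{5+2\sqrt5}\approx1.231$. He asked whether $\N$ contains a half-line, whether it is closed, and whether its accumulation points begin at $4/\pi$. He has recently answered the first question~\cite{half-line}, by constructing an interval of norms above $2$ and taking products. The endpoint of the resulting half-line is large.

We show that the passage from isolated norms to a half-line takes place within an interval of length less than $0.007$.

\begin{thm}\label{thm:main}
The set $\N$ is closed, and there is a sequence $\eta_0<\eta_1<\eta_2<\cdots$ with limit $4/\pi=1.2732\ldots$ so that
\[
\{\eta_k\colon k\ge0\}\cup[1.28,\infty)\ \subseteq\ \N\ \subseteq\ \{\eta_k\colon k\ge0\}\cup[4/\pi,\infty).
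\]
\end{thm}

The main assertion is the inclusion $[1.28,\infty)\subseteq\N$, which becomes false if $1.28$ is replaced by $1.27$. We do not determine $\N$ between $4/\pi$ and $1.28$, so the exact endpoint of the largest half-line remains open; see Remark~\ref{rk:open}.

The picture resembles the theorems of Hoffman~\cite{hoffman} and Shearer~\cite{shearer} on limit points of spectral radii of graphs. Like Shearer, we work with long paths carrying pendant vertices. Both his proof and that of~\cite{half-line} approach a given number by successive choices. We argue instead by descent. If a number $t$ is missing from $\N$, then having norm greater than $t$ is always witnessed by a subgraph of bounded size. On the other hand, we can fold a tree of norm greater than $t$ to obtain another such tree for which an auxiliary eigenvalue is strictly smaller. These two facts are incompatible. The folding requires an upper bound on the norm of just one fixed graph, so the theorem reduces to a short list of numerical inequalities.

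Section~\ref{sec:basic} fixes notation and proves the statement about witnesses. Section~\ref{sec:joins} concerns graphs made of two halves. It contains a reflection positivity inequality of the kind used by Lieb~\cite{lieb}, which we derive from Coulson's integral formula~\cite{coulson}. The folding argument is in Section~\ref{sec:folding} and the numerical estimates are in Section~\ref{sec:calcs}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and extend it to arbitrary masas in Section~\ref{sec:masa}.

\section{Basic results}\label{sec:basic}

As in~\cite{levene}, we identify a $0$--$1$ matrix $M(G)$ with the bipartite graph $G$ whose two \emph{sides} are its rows and its columns, and whose edges are its non-zero entries. We write $\|G\|=\|M(G)\|_\bullet$, and $F\le G$ means that $F$ is isomorphic to an induced subgraph of $G$. All graphs are bipartite, and they are countable except in Section~\ref{sec:masa}. Two vertices are \emph{twins} if they have the same neighbours, and $\tf(G)$ is obtained by keeping one vertex from each class of twins. By~\cite[Remark~3.4]{levene}, we may use real scalars.

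A \emph{weight} on a finite graph $G$ is a function $w$ from its vertices to $[0,\infty)$. We put
\[
|w|=\sum_v w_v,\qquad M_w=[\sqrt{w_iw_j}\,M(G)_{ij}],\qquad \E(G,w)=2\|M_w\|_1,
\]
where $\|\cdot\|_1$ is the trace norm. Thus $\E(G,w)$ is the trace norm of the weighted adjacency matrix $\left[\begin{smallmatrix}0&M_w\\M_w^*&0\end{smallmatrix}\right]$. We use the following known facts freely.

\begin{prop}\label{prop:basic}
Let $G$ be a graph.
\begin{enumerate}
\item $\|G\|$ is the supremum of the norms of the finite induced subgraphs of $G$, and also of the norms of its components. Moreover, $\|G\|=\|\tf(G)\|$.
\item $\|G\|\le t$ if and only if there are vectors $z_v$ in a Hilbert space, one for each vertex, with $\|z_v\|^2\le t$ and $\ip{z_i}{z_j}=M(G)_{ij}$ for every row $i$ and column $j$.
\item If $G$ is finite and has an edge, then $\E(G,w)\le|w|\,\|G\|$ for every weight $w$. Equality holds for some $w$ whose sum over each side is $1$.
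\end{enumerate}
\end{prop}

For these, see \cite[Proposition~3.2]{levene}, \cite[Corollary~8.8]{paulsen} and \cite[Section~2]{half-line}.

For spectral radii, the connection between gaps and finite lists of forbidden subgraphs is studied by Jiang and Polyanskii~\cite{jiang-pol}. Here it takes the following form.

\begin{lem}\label{lem:witness}
Let $t>0$ with $t\notin\N$. There is a number $M$ so that every graph $G$ with $\|G\|>t$ has a connected induced subgraph $F$ with at most $M$ vertices and $\|F\|>t$.
\end{lem}
\begin{proof}
Since $\N$ is closed under bounded suprema, it misses $(t-\delta,t]$ for some $\delta>0$. Let $F\le G$ be a finite graph with as few vertices as possible subject to $\|F\|>t$. Then $F$ is connected, and deleting any vertex leaves a graph of norm at most $t$, hence at most $t-\delta$.

Choose $w$ with sum $1$ on each side of $F$ and $\|M_w\|_1=\|F\|$. If $F$ has $n$ rows, then one of them has weight at most $1/n$, so the corresponding row of $M_w$ has Euclidean norm at most $n^{-1/2}$. Deleting it leaves a graph of norm at least $\|F\|-n^{-1/2}$. Hence $n\le\delta^{-2}$. The same applies to the columns, and we take $M=2\delta^{-2}$.
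\end{proof}

\begin{cor}\label{cor:closed}
The set $\N$ is closed.
\end{cor}
\begin{proof}
Let $0<t\notin\N$. We have seen that $\N$ misses some interval $(t-\delta,t]$. There are only finitely many graphs with at most $M$ vertices, so by Lemma~\ref{lem:witness} it also misses some interval $(t,t+\delta')$.
\end{proof}

Since $\int_0^\infty\log(1+\sigma^2/s^2)\,ds=\pi\sigma$ for $\sigma\ge0$, summing over singular values gives Coulson's formula
\begin{equation}\label{eq:coulson}
\E(G,w)=\frac2\pi\int_0^\infty\log Z_G(s)\,ds,\qquad Z_G(s)=\det(I+s^{-2}M_wM_w^*).
\end{equation}
Interchanging rows and columns does not affect $Z_G$.

\section{Joins of marked graphs}\label{sec:joins}

\begin{defn}
A \emph{marked graph} is a graph with a finite set of marked vertices, all on the same side. The \emph{join} $L*R$ of two marked graphs is their disjoint union, together with an edge from each marked vertex of $L$ to each marked vertex of $R$. It is bipartite, with the two marked sets on opposite sides.
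\end{defn}

\begin{prop}\label{prop:reflection}
Any marked graphs $L$ and $R$ satisfy
\[
\|L*R\|\le\max\{\|L*L\|,\|R*R\|\}.
\]
\end{prop}
\begin{proof}
By Proposition~\ref{prop:basic}(1), we may assume that $L$ and $R$ are finite. Let $w$ be a weight on $L*R$, with restrictions $w_L$ and $w_R$. If we regard the marked vertices of $L$ as rows, then
\[
M_w=\begin{bmatrix}B&xy^*\\0&C\end{bmatrix}.
\]
Here $B$ and $C$ are the weighted matrices of $L$ and $R$, and the vectors $x,y$ have entries $\sqrt{w_v}$ at marked vertices and $0$ elsewhere. For $s>0$, let
\[
g_L=s\,x^*(s^2I+BB^*)^{-1}x,\qquad g_R=s\,y^*(s^2I+C^*C)^{-1}y.
\]
The Schur complement of the lower right block of $s^2I+M_wM_w^*$ is
\[
s^2I+BB^*+\bigl(y^*y-y^*C^*(s^2I+CC^*)^{-1}Cy\bigr)xx^*=s^2I+BB^*+sg_R\,xx^*.
\]
Taking determinants gives $Z_{L*R}=Z_LZ_R(1+g_Lg_R)$.

Now give both halves of $L*L$ the weight $w_L$, and both halves of $R*R$ the weight $w_R$. The same calculation shows that $Z_{L*L}=Z_L^2(1+g_L^2)$ and $Z_{R*R}=Z_R^2(1+g_R^2)$. By the Cauchy--Schwarz inequality, $Z_{L*R}^2\le Z_{L*L}Z_{R*R}$. Hence \eqref{eq:coulson} and Proposition~\ref{prop:basic}(3) give
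\[
\E(L*R,w)\le|w_L|\,\|L*L\|+|w_R|\,\|R*R\|.
\]
Since $|w|=|w_L|+|w_R|$ and $w$ was arbitrary, the result follows.
\end{proof}

To estimate $\|R*R\|$ from above, it is enough to work with one half.

\begin{lem}\label{lem:double}
Let $R$ be a marked forest with exactly one marked vertex in each component. Let $J$ be a selfadjoint contraction on a real Hilbert space, and write $[x,y]=\ip{Jx}y$. Suppose that vectors $z_v$, indexed by the vertices of $R$, have the following properties.
\begin{enumerate}
\item If $u,v$ are on opposite sides, then $\ip{z_u}{z_v}$ is $\pm1$ if they are adjacent, and $0$ otherwise.
\item If $u,v$ are on the same side (possibly $u=v$), then $[z_u,z_v]$ is $1$ if both are marked, and $0$ otherwise.
\end{enumerate}
Then $\|R*R\|\le\sup_v\|z_v\|^2$.
\end{lem}
\begin{proof}
Working outwards from the marked vertices, change the signs of the other vectors so that every sign in (1) is positive. This preserves (2). Assign $z_v\oplus0$ to the first copy of $v$ in $R*R$, and $Jz_v\oplus(I-J^2)^{1/2}z_v$ to the second. Both assignments are isometric. The first copy of $u$ and the second copy of $v$ are on opposite sides of $R*R$ exactly when $u$ and $v$ are on the same side of $R$, and their vectors have inner product $[z_u,z_v]$. So Proposition~\ref{prop:basic}(2) applies.
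\end{proof}

\section{Intervals of norms}\label{sec:folding}

\begin{defn}
Let $\ell\ge1$. An \emph{$\ell$-tooth} is a path with $\ell$ vertices, one end of which is its root. To \emph{attach} a tooth at a vertex is to add an edge from that vertex to the root. For a finite sequence of integers $x=(x_0\le\dots\le x_n)$, let $G_\ell(x)$ be the tree obtained from the path with vertex set $\bZ$, called the \emph{spine}, by attaching a separate $\ell$-tooth at each $x_i$.

For odd $d\ge-1$, we define a marked forest $R_{\ell,d}$ from the path with vertex set $\{0,1,2,\dots\}$, marked at $0$. If $d\ge1$, we attach an $\ell$-tooth at $(d-1)/2$. If $d=-1$, we add an $\ell$-tooth as a separate component and mark its root as well. Finally, let
\[
K_{\ell,d}=R_{\ell,d}*R_{\ell,d}.
\]
\end{defn}

Thus $K_{\ell,d}=G_\ell(0,d)$ for $d\ge1$, while $K_{\ell,-1}$ contains a cycle of length four.

\begin{thm}\label{thm:fold}
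Let $\ell\ge1$ and let $d\ge-1$ be odd. If $y=(y_1\le\dots\le y_k)$ is a sequence of integers with $y_{i+1}-y_i>d$ for all $i$, then $\N$ contains every $t$ with
\[
\|K_{\ell,d}\|\le t\le\|G_\ell(y)\|.
\]
\end{thm}
\begin{proof}
Suppose that such a number $t$ is not in $\N$, so that both inequalities are strict. Let $M$ be given by Lemma~\ref{lem:witness}. Call a sequence of integers $x=(x_0\le\dots\le x_n)$ \emph{large} if
\begin{enumerate}
\item $h_i:=x_i-x_{i-1}-d\ge1$ for $1\le i\le n$;
\item no integer occurs more than $k$ times in $x$; and
\item $\|G_\ell(x)\|>t$.
\end{enumerate}
Call it \emph{short} if $x_n-x_0\le M$. The sequence $y$ is large.

Every large sequence $x$ has a block of consecutive terms which is large and short. Indeed, let $F\le G_\ell(x)$ be as in Lemma~\ref{lem:witness}. Every finite path is an induced subgraph of $K_{\ell,d}$, so the spine has norm less than $t$, and $F$ meets some tooth. Since $F$ is connected, the teeth which it meets are attached within an interval of length at most $M$. The terms of $x$ in this interval form the required block.

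For a large sequence $x$, let $Q(x)$ be the symmetric tridiagonal matrix of order $n+1$ with zero diagonal and off-diagonal entries $2^{-h_1},\dots,2^{-h_n}$. Let $\rho(x)$ be its largest eigenvalue. The entries are at most $1/2$, so $\rho(x)\le\cos\frac\pi{n+2}<1$. Passing to a block of consecutive terms replaces $Q(x)$ by a principal submatrix, and so does not increase $\rho$. Up to translation, there are only finitely many short large sequences. Hence some large sequence $x$ minimises $\rho$ among all large sequences.

Let $m=x_n-(d+1)/2$. If $n\ge1$, then $x_{n-1}\le x_n-d-1\le m$. Let $L$ consist of the spine vertices up to and including $m$, together with all the teeth except the last, and mark the vertex $m$. Then
\[
G_\ell(x)=L*R_{\ell,d}.
\]
(For $d=-1$ we have $m=x_n$, and the two marked vertices of $R_{\ell,d}$ are $m+1$ and the root of the last tooth.) Since $\|K_{\ell,d}\|<t$, Proposition~\ref{prop:reflection} gives $\|L*L\|>t$. In particular $L*L$ is not just the spine, so $n\ge1$. We have $L*L=G_\ell(x')$, where
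\[
x'=(x_0,\dots,x_{n-1},\ 2m+1-x_{n-1},\dots,2m+1-x_0).
\]
The middle gap of $x'$ is $2m+1-2x_{n-1}=d+2h_n\ge1$. So $x'$ is large, and the numbers in (1) which correspond to $x'$ are
\[
h_1,\dots,h_{n-1},\ 2h_n,\ h_{n-1},\dots,h_1.
\]

Let $(v_0,\dots,v_n)$ be a positive eigenvector of $Q(x)$ for $\rho=\rho(x)$, and put $c=2^{-h_n}$. The last eigenvalue equation is $cv_{n-1}=\rho v_n$, so
\[
c^2v_{n-1}=\rho\,cv_n<cv_n.
\]
Hence the vector $v'=(v_0,\dots,v_{n-1},v_{n-1},\dots,v_0)$ satisfies $Q(x')v'\le\rho v'$ entrywise, with strict inequality in the two middle entries. Pairing with a positive eigenvector of $Q(x')$ gives $\rho(x')<\rho(x)$, contrary to the choice of $x$.
\end{proof}

\section{Calculations and estimates of norms}\label{sec:calcs}

We will apply Theorem~\ref{thm:fold} six times. We first find lower bounds for the right endpoints of the resulting intervals, and then upper bounds for the left endpoints. For $d\ge1$, let
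\[
\beta_d=\sup_{n\ge1}\|G_1(d,2d,\dots,nd)\|.
\]

\begin{prop}\label{prop:dense}
We have $\beta_1>1.34$, and there is a sequence $x$ with $\|G_2(x)\|>1.5$.
\end{prop}
\begin{proof}
The path with $n$ vertices has eigenvalues $\mu_j=2\cos\frac{j\pi}{n+1}$ for $1\le j\le n$. Give its vertices weight $1$ and attach a leaf of weight $1/4$ at each of them. The weighted adjacency matrix is unitarily equivalent to the direct sum of the matrices $\left[\begin{smallmatrix}\mu_j&1/2\\1/2&0\end{smallmatrix}\right]$, whose trace norms are $(1+\mu_j^2)^{1/2}$. If $\varphi$ is the golden ratio, then $1+4\cos^2\theta=\varphi^2|1+\varphi^{-2}e^{2i\theta}|^2$. Letting $n\to\infty$ and applying Parseval's identity to $(1+\varphi^{-2}z)^{1/2}$, we obtain
\[
\beta_1\ge\frac4{5\pi}\int_0^\pi\sqrt{1+4\cos^2\theta}\,d\theta\ge\frac{4\varphi}5\Bigl(1+\frac1{4\varphi^4}\Bigr)>1.341.
\]

Now attach $m=100$ separate $2$-teeth at each vertex of the path instead. Give their roots weight $1/m$ and their other vertices weight $1/(2m)$, so that the total weight is $5n/2$. Put $c=1/(m\sqrt2)$. The weighted adjacency matrix splits into the blocks
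\[
\begin{bmatrix}\mu_j&1&0\\1&0&c\\0&c&0\end{bmatrix}\ (1\le j\le n)\qquad\text{and $n(m-1)$ copies of }\begin{bmatrix}0&c\\c&0\end{bmatrix}.
\]
By compression, the first of these has trace norm at least $(4+\mu_j^2)^{1/2}$. By concavity, $\sqrt{4+4\cos^2\theta}\ge2+(2\sqrt2-2)\cos^2\theta$, which has mean $1+\sqrt2$. So the supremum over $n$ of the norms of these trees is at least $\frac25(1+\sqrt2+0.99\sqrt2)>1.52$.
\end{proof}

\begin{prop}\label{prop:sparse}
For $d\in\{3,5,7,9\}$, we have
\[
\beta_d\ge\frac4\pi+\frac{0.0734}{d+0.357}.
\]
In particular, $\beta_9>1.281$, $\beta_7>1.283$, $\beta_5>1.286$ and $\beta_3>1.294$.
\end{prop}
\begin{proof}
Let $\alpha=1.1498$ and $\varepsilon=0.2379/\alpha=0.20690\ldots$. Let $F_n$ be the path on $\{0,\dots,nd-1\}$ with a leaf attached at each multiple of $d$. Give the attached leaves weight $\varepsilon$, their neighbours weight $\alpha$, and all other vertices weight $1$. Then $|w|=n(d+\nu)$, where $\nu=\alpha-1+\varepsilon=0.35670\ldots$.

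Since $F_n$ is a tree, the Cauchy--Binet formula expresses $Z_{F_n}(s)$ as the sum, over all matchings, of the product of $w_v/s$ over the matched vertices. Divide by the product of $w_v/s$ over the whole path. A path vertex which is not matched along the path then contributes $s$, or $s/\alpha+\varepsilon/s$ if it carries a leaf. Hence
\[
Z_{F_n}(s)=\alpha^ns^{-nd}(P^n)_{11},\qquad
P=\begin{bmatrix}s/\alpha+\varepsilon/s&1\\1&0\end{bmatrix}\begin{bmatrix}s&1\\1&0\end{bmatrix}^{d-1}.
\]
The matrix $P$ has positive entries; let $\Lambda$ be its largest eigenvalue. Since $Z_{F_n}\ge1$, formula~\eqref{eq:coulson} and Fatou's lemma give
\begin{equation}\label{eq:fatou}
(d+\nu)\beta_d\ge\frac2\pi\int_0^\infty\log(\alpha s^{-d}\Lambda)\,ds.
\end{equation}

Write $s=\gamma^{-1}-\gamma$ with $0<\gamma<1$, and put
\[
z=\gamma^{2d},\qquad q=\frac{\varepsilon/s-(1-1/\alpha)s}{\sqrt{s^2+4}}>-1,\qquad\sigma=\frac q{1+q}.
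\]
The eigenvalues of $\left[\begin{smallmatrix}s&1\\1&0\end{smallmatrix}\right]$ are $\gamma^{-1}$ and $-\gamma$. As $d$ is odd, we find that $\det P=-1$ and $\trace P=\gamma^{-d}(1-z+q(1+z))$. Substituting $\Lambda=\gamma^{-d}(1+q)(1+y)$ in the characteristic equation shows that $y$ is the larger root of
\begin{equation}\label{eq:y}
y\bigl(1+y+z(1-2\sigma)\bigr)=z\sigma^2.
\end{equation}
In particular, $y\ge0$. Our choice of $\alpha$ and $\varepsilon$ gives
\[
\alpha(1+q)=\frac{1+(\alpha\varepsilon+2\alpha-2)\gamma^2-(2\alpha-1)\gamma^4}{1-\gamma^4}
=\frac{(1+1.2^2\gamma^2)(1-0.95^2\gamma^2)}{(1+\gamma^2)(1-\gamma^2)}.
\]
We treat the three factors of
\[
\alpha s^{-d}\Lambda=(1-\gamma^2)^{-d}\cdot\alpha(1+q)\cdot(1+y)
\]
in turn.

For $b>-1$, integration by parts gives
\[
\int_0^\infty\log(1+b\gamma^2)\,ds=2b\int_0^1\frac{1-\gamma^2}{1+b\gamma^2}\,d\gamma=2(1+b)\int_0^1\frac{d\gamma}{1+b\gamma^2}-2,
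\]
and for $b=-1$ the value is $-2$. So the first factor contributes $4d/\pi$ to~\eqref{eq:fatou}. The second contributes
\[
\frac4\pi\Bigl(\frac{2.44}{1.2}\arctan1.2+\frac{0.0975}{0.95}\artanh0.95-\frac\pi2\Bigr)=\frac4\pi\cdot0.39852\ldots,
\]
which exceeds $4\nu/\pi+0.0532$.

For the third factor, let $0<s\le1/5$. Then $0<1/q\le10s$, and $z\ge e^{-9s}$ because $\gamma\ge e^{-s/2}$. The left side of~\eqref{eq:y} is at least $z\sigma^2$ at the point $y=z\sigma^2$, so the positive root satisfies $y\le z\sigma^2$. Using this in~\eqref{eq:y} gives $y\bigl(1+z(1-\sigma)^2\bigr)\ge z\sigma^2$, that is,
\[
1/y\le(1+1/q)^2/z+1/q^2.
\]
Since $\log(1+y)\ge(1/y+1/2)^{-1}$, it follows that $\log(1+y)\ge1/\Psi(s)$, where
\[
\Psi(s)=(1+10s)^2e^{9s}+100s^2+\tfrac12.
\]
Now $\int_0^{1/5}e^{-20s}\,ds>0.049$ and
\[
\int_0^\infty e^{-40s}\Psi(s)\,ds=\frac1{31}+\frac{20}{31^2}+\frac{200}{31^3}+\frac1{320}+\frac1{80}<0.0755.
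\]
By the Cauchy--Schwarz inequality, the third factor contributes at least
\[
\frac2\pi\int_0^{1/5}\frac{ds}{\Psi(s)}\ge\frac2\pi\cdot\frac{0.049^2}{0.0755}>0.0202.
\]
Altogether, $(d+\nu)\beta_d\ge\frac4\pi(d+\nu)+0.0734$.
\end{proof}

\begin{prop}\label{prop:upper}
We have
\begin{gather*}
\|K_{1,7}\|\le1.28,\qquad\|K_{1,5}\|\le1.281,\qquad\|K_{1,3}\|\le1.283,\\
\|K_{1,1}\|\le1.286,\qquad\|K_{1,-1}\|\le1.294,\qquad\|K_{2,-1}\|\le1.34.
\end{gather*}
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:double} in a space $\Hi_0\oplus\ell^2$, with $J=J_0\oplus0$. Let $n_0,n_1,n_2,\dots$ be an orthonormal basis of $\ell^2$. We start from one of two configurations in $\Hi_0$.

\smallskip\noindent\emph{Seed} $\mathrm A(\zeta,\lambda)$. Let $\Hi_0=\bR^3$ and $J_0=\diag(1,1,-1)$, and put
\[
y_0=(1,\zeta,\zeta),\qquad e_0=\lambda(0,1,1),\qquad f_0=\frac1{2\lambda}(-2\zeta,\,1-\zeta^2,\,1+\zeta^2).
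\]
Then $[y_0,y_0]=1$.

\smallskip\noindent\emph{Seed} $\mathrm B(\omega,\theta,\kappa,\lambda)$. Let $\Hi_0=\bR^4$ and $J_0=\left[\begin{smallmatrix}0&I_2\\I_2&0\end{smallmatrix}\right]$, and put
\begin{align*}
y_0&=(0,\omega,0,0),& e_0&=\lambda(1,\theta,0,0),\\
u_0&=\omega^{-1}(-\theta,\,1,\,-\kappa,\,\tfrac12\omega^2-\theta\kappa),& f_0&=\lambda^{-1}(1,0,0,\kappa).
\end{align*}
Then $[u_0,u_0]=\ip{y_0}{u_0}=1$ and $[y_0,y_0]=[u_0,f_0]=\ip{e_0}{u_0}=0$.

\smallskip
For both seeds,
\[
\ip{e_0}{f_0}=1,\qquad\ip{y_0}{f_0}=[y_0,e_0]=[e_0,e_0]=[f_0,f_0]=0.
\]
Given real numbers $a_i,b_i$ and $V_i>0$ for $i\ge1$, define
\begin{align*}
y_i&=e_{i-1}+b_iV_i^{1/2}n_i,& e_i&=a_ie_{i-1}-(1-a_ib_i)V_i^{1/2}n_i,\\
u_i&=(1-a_ib_i)f_{i-1}+a_iV_i^{-1/2}n_i,& f_i&=b_if_{i-1}-V_i^{-1/2}n_i,
\end{align*}
and let $c_i=y_{i-1}-y_i$. By induction,
\[
\ip{y_i}{u_i}=\ip{e_i}{f_i}=1,\qquad\ip{y_i}{f_i}=\ip{e_i}{u_i}=0.
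\]
If $j>i$, then $y_j$ lies in the span of $e_i,n_{i+1},\dots,n_j$, and $u_j$ lies in the span of $f_i,n_{i+1},\dots,n_j$. Hence $\ip{y_i}{u_j}=0$ whenever $i\ne j$.

It follows that the vectors
\[
c_1,u_1,c_2,u_2,\dots\quad\text{(seed A)},\qquad u_0,c_1,u_1,c_2,\dots\quad\text{(seed B)}
\]
satisfy condition (1) of Lemma~\ref{lem:double} for the path on $\{0,1,2,\dots\}$. Moreover, $y_j$ can serve as a leaf attached at $u_j$, and with seed A the vector $y_0$ can serve as an isolated marked vertex. For $i\ge1$, the components of $y_i$ and $u_i$ in $\Hi_0$ are multiples of $e_0$ and $f_0$ respectively, so condition (2) follows from the relations satisfied by the seeds. We thus obtain vectors for $R_{1,-1}$, $R_{1,3}$ and $R_{1,7}$ from seed A by adding $y_0$, $y_1$ and $y_2$ respectively. We obtain vectors for $R_{1,1}$ and $R_{1,5}$ from seed B by adding $y_0$ and $y_1$ respectively.

For $R_{2,-1}$ we use seed A and the spare vector $n_0$. Let $\xi=\sqrt{0.315}$. To the path we assign
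\[
c_1-\xi n_0,\quad\tfrac12u_1+\tfrac1{2\xi}n_0,\quad c_2+\xi n_0,\quad u_2,\quad c_3,\quad u_3,\quad\dots,
\]
and to the tooth we assign $c_1+\xi n_0$ (at the root) and $\frac12u_1-\frac1{2\xi}n_0$. Since $\ip{c_1}{u_1}=-1$ and $\ip{c_2}{u_1}=1$, both conditions hold again.

It remains to compute the norms. Let $\delta_i=\|y_i-e_i\|^2$, $p_i=\|e_i\|^2$ and $r_i=\|f_i\|^2$. For $i\ge1$, writing $(a,b,V)=(a_i,b_i,V_i)$, we have
\begin{equation}\label{eq:recursion}
\begin{aligned}
\|c_i\|^2&=\delta_{i-1}+b^2V,&\delta_i&=(1-a)^2p_{i-1}+(1+b-ab)^2V,\\
\|y_i\|^2&=p_{i-1}+b^2V,&p_i&=a^2p_{i-1}+(1-ab)^2V,\\
\|u_i\|^2&=(1-ab)^2r_{i-1}+a^2/V,&r_i&=b^2r_{i-1}+1/V.
\end{aligned}
\end{equation}
We use the seeds and parameters in Table~\ref{table}. In each case the last triple listed, say for $i=m$, is used for all $i\ge m$. The sequences $(p_i)_{i\ge m-1}$ and $(r_i)_{i\ge m-1}$ then converge monotonically to $(1-ab)^2V/(1-a^2)$ and $1/((1-b^2)V)$. So $\|c_i\|^2$ and $\|u_i\|^2$ are monotone for $i>m$, and each supremum over this range is either the value at $m+1$ or the limit. These suprema are recorded in the rows labelled ${>}m$.

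\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|lll|ccc|cc}
$i$&$a_i$&$b_i$&$V_i$&$\delta_{i-1}$&$p_{i-1}$&$r_{i-1}$&$\|c_i\|^2$&$\|u_i\|^2$\\
\hline
\multicolumn{9}{l}{\rule{0pt}{11pt}$K_{1,7}$: seed $\mathrm A(0.4815,\,0.811)$; $\|y_2\|^2\le1.27944$}\\
1&0.6732&0.2629&0.909&1.217141&1.315442&1.153555&1.27997&1.27994\\
2&0.6791&0.2681&0.94&1.212391&1.211872&1.179840&1.27996&1.27995\\
3&0.6316&0.225&0.918&1.233495&1.187761&1.148634&1.27997&1.27992\\
4&0.6176&0.215&0.915&1.237695&1.149445&1.147474&1.28000&1.27984\\
5&0.61&0.21&0.9125&1.239723&1.126571&1.145938&1.27997&1.27894\\
${>}5$&&&&&&&1.27969&1.27933\\
\hline
\multicolumn{9}{l}{\rule{0pt}{11pt}$K_{1,5}$: seed $\mathrm B(1.173,\,0.629,\,0.17,\,0.932)$; $\|u_0\|^2\le1.28070$, $\|y_1\|^2\le1.28017$}\\
1&0.677&0.269&0.938&1.212925&1.212287&1.184517&1.28080&1.28100\\
2&0.629&0.225&0.916&1.234558&1.183091&1.151811&1.28094&1.28079\\
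3&0.615&0.215&0.912&1.238151&1.143153&1.150013&1.28031&1.28072\\
${>}3$&&&&&&&1.28084&1.28045\\
\hline
\multicolumn{9}{l}{\rule{0pt}{11pt}$K_{1,3}$: seed $\mathrm A(0.45,\,0.78)$; $\|y_1\|^2\le1.28162$}\\
1&0.664&0.264&0.93&1.217800&1.216800&1.188368&1.28262&1.28234\\
2&0.612&0.218&0.907&1.239679&1.169009&1.158093&1.28279&1.28264\\
3&0.6&0.21&0.905&1.242912&1.118973&1.157573&1.28283&1.28204\\
${>}3$&&&&&&&1.28238&1.28085\\
\hline
\multicolumn{9}{l}{\rule{0pt}{11pt}$K_{1,1}$: seed $\mathrm B(1.134,\,0.568,\,0.16,\,0.938)$; $\|u_0\|^2\le1.28546$, $\|y_0\|^2\le1.28596$}\\
1&0.613&0.22&0.91&1.241305&1.163703&1.165661&1.28535&1.28540\\
2&0.6&0.21&0.905&1.245838&1.118389&1.155319&1.28575&1.28032\\
${>}2$&&&&&&&1.28228&1.28080\\
\hline
\multicolumn{9}{l}{\rule{0pt}{11pt}$K_{1,-1}$: seed $\mathrm A(0.383,\,0.742)$; $\|y_0\|^2\le1.29338$}\\
1&0.557&0.2&0.885&1.257762&1.101128&1.194135&1.29317&1.29347\\
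2&0.53&0.18&0.875&1.264864&1.040429&1.177709&1.29322&1.28475\\
${>}2$&&&&&&&1.28750&1.28755\\
\hline
\multicolumn{9}{l}{\rule{0pt}{11pt}$K_{2,-1}$: seed $\mathrm A(0.7,\,0.81)$}\\
1&0.639&0&0.83&1.024200&1.312200&1.691891&1.02420&2.18385\\
2&0.54&0.16&0.88&1.001007&1.365799&1.204819&1.02354&1.33699\\
${>}2$&&&&&&&1.32584&1.30560\\
\hline
\end{tabular}
\medskip
\caption{The seeds and the parameters $a_i,b_i,V_i$ are exact. The values of $\delta,p,r$ are accurate to within $10^{-6}$, and the squared norms are rounded up. Everything follows from~\eqref{eq:recursion} by rational arithmetic.}
\label{table}
\end{table}

The first five bounds can now be read from the table. In the last case, the modified vectors have squared norms
\[
\|c_1\|^2+\xi^2=1.3392,\qquad\|c_2\|^2+\xi^2<1.3386,\qquad\frac{\|u_1\|^2}4+\frac1{4\xi^2}<1.3397,
\]
and the others have squared norms below $1.337$.
\end{proof}

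\section{The set of norms}\label{sec:proof}

We first describe $\N$ below $4/\pi$, answering~\cite[Question~4.8]{levene}. By~\cite[Theorem~4.2]{levene}, the path with $2n$ vertices has norm
\begin{equation}\label{eq:paths}
\frac2{n+1}\cot\frac\pi{2(n+1)},
\end{equation}
and these numbers increase strictly to $4/\pi$. We also need a theorem of Balogh and Bollob\'as~\cite{balogh-bollobas}. For each $k$ there is a number $f(k)$ so that any finite $0$--$1$ matrix with $f(k)$ distinct columns has a $k\times k$ submatrix which, after permuting rows and columns, is the identity matrix, its complement, or the triangular matrix with ones on and above the diagonal.

\begin{prop}\label{prop:small}
If $t<4/\pi$, then $\N\cap[0,t]$ is finite.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:basic}(1), it suffices to bound the size of a connected twin-free graph $G$ with $\|G\|\le t$. Shortest paths are induced subgraphs, so \eqref{eq:paths} bounds the diameter of $G$. It remains to bound the degrees.

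The Schur norms of the triangular matrices are unbounded~\cite{kwapien-pel}. Choose $k\ge6$ so that the one of order $k$ has norm greater than $4/\pi$. Suppose that a vertex $v$, say a row, has $f(k)$ neighbours. These columns are distinguished by finitely many rows, so they contain one of the three submatrices above. It is not triangular, by the choice of $k$. It is not the complement of the identity, whose graph contains an induced cycle of length six, of norm $4/3$ by~\cite[Proposition~5.1(9)]{levene}. So it is the identity. Together with $v$, it gives an induced subgraph $F$ consisting of $k$ separate $2$-teeth attached at $v$.

Give $v$ weight $1/2$, the roots weight $1/k$, and the remaining vertices weight $1/(2k)$. Splitting the weighted adjacency matrix as in the proof of Proposition~\ref{prop:dense} gives $\E(F,w)\ge\sqrt2+\sqrt2(k-1)/k$. Since $|w|=2$, we get $\|F\|\ge\sqrt2\,(1-\frac1{2k})>4/\pi$, a contradiction.
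\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\N$ is closed by Corollary~\ref{cor:closed}. By Proposition~\ref{prop:small} and~\eqref{eq:paths}, its elements below $4/\pi$ form an increasing sequence with limit $4/\pi$.

Theorem~\ref{thm:fold} shows that $[\|K_{1,d}\|,\beta_{d+2})\subseteq\N$ for every odd $d\ge-1$. Taking $d=7,5,3,1,-1$ and using Propositions~\ref{prop:dense}, \ref{prop:sparse} and~\ref{prop:upper}, we see that $\N$ contains
\[
[1.28,1.281],\quad[1.281,1.283],\quad[1.283,1.286],\quad[1.286,1.294],\quad[1.294,1.34].
\]
For $d=-1$, the hypothesis of Theorem~\ref{thm:fold} allows repeated terms. So with $\ell=2$, Propositions~\ref{prop:dense} and~\ref{prop:upper} give $[1.34,1.5]\subseteq\N$. Hence $[1.28,1.5]\subseteq\N$.

As in~\cite{half-line}, we finish by taking products. The number $\eta_2=\sqrt{4/3}$ lies in $\N$, and $1.28\,\eta_2<1.5$. So the intervals $[1.28\,\eta_2^j,\,1.5\,\eta_2^j]$ for $j\ge0$ lie in $\N$ and cover $[1.28,\infty)$.
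\end{proof}

\begin{rk}\label{rk:open}
The least number $c$ with $[c,\infty)\subseteq\N$ exists since $\N$ is closed, and we have shown that $4/\pi\le c\le1.28$. Our intervals overlap because $\|K_{1,d}\|\le\beta_{d+4}$ for $d=-1,1,3,5$. If this inequality holds for all larger odd $d$, then Theorem~\ref{thm:fold} gives $c\le\inf_d\|K_{1,d}\|$. We have not been able to prove it in general.
\end{rk}

\begin{ques}
Is $\|K_{1,d}\|\le\beta_{d+4}$ for every odd $d\ge7$?
\end{ques}

\section{Normal masa bimodule projections}\label{sec:masa}

Let $\D$ be a masa (maximal abelian selfadjoint subalgebra) in $\B(\Hi)$, where $\Hi$ is separable and infinite-dimensional. Write $\N(\D)$ for the set of norms of the bounded normal idempotent $\D$-bimodule maps on $\B(\Hi)$. The next result answers~\cite[Question~7.4]{levene}.

\begin{cor}
We have $\N(\D)=\N$, so Theorem~\ref{thm:main} also holds for $\N(\D)$.
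\end{cor}
\begin{proof}
Let $\Phi\ne0$ be such a map and let $\eta>\|\Phi\|$. By~\cite[Proposition~7.2]{levene}, there are a possibly uncountable bipartite graph $G\subseteq X\times X$ and bounded functions $f,g\colon X\to\ell^2$ with the following properties: $\chi_G(x,y)=\ip{f(x)}{g(y)}$ for all $x,y$; every countable induced subgraph of $G$ has norm less than $\eta$; and $\|\Phi\|\le\|\tf(G)\|$ provided that $\tf(G)$ is countable.

If the rows $x,x'$ are not twins, then $\|f(x)-f(x')\|\ge1/\sup_y\|g(y)\|$. Since $\ell^2$ is separable, there are only countably many classes of twin rows, and likewise of twin columns. So $\tf(G)$ is countable, and $\N$ meets $[\|\Phi\|,\eta)$. As $\eta$ was arbitrary and $\N$ is closed, $\|\Phi\|\in\N$.

Conversely, let $A=[a_{ij}]$ be an idempotent Schur multiplier. Choose real sequences $x_i,y_j\in\ell^2$ of squared norm at most $\|A\|_\bullet$ with $a_{ij}=\sum_kx_{ik}y_{jk}$. Let $P_1,P_2,\dots$ be non-zero projections in $\D$ with sum $I$. Then
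\[
\Phi(T)=\sum_k\Bigl(\sum_ix_{ik}P_i\Bigr)T\Bigl(\sum_jy_{jk}P_j\Bigr)
\]
defines a normal $\D$-bimodule map with $\|\Phi\|\le\|A\|_\bullet$. It satisfies $P_i\Phi(T)P_j=a_{ij}P_iTP_j$, so it is idempotent. Choosing a unit vector in the range of each $P_i$ and compressing to their closed span shows that $\|\Phi\|\ge\|A\|_\bullet$.
\end{proof}

\end{document}
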